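\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\etal}{{\it et al.\/}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\trr}{\tilde{r}}
\newcommand{\TtwoB}{T^\mathrm{2B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ha}{\hat{a}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\scref}[1]{Sec.~\ref{sc:#1}}

\begin{document}
\title{Exact Theory of the Onset of a Space-Time Crystal in a Trapped Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space-time crystal in a radially breathing Bose-Einstein condensate is commonly described with trial functions for the axial modes. Here we show that no such {\it Ansatz} is needed. In the Thomas-Fermi limit the linearized dynamics splits exactly into finite systems of ordinary differential equations, for any aspect ratio and any driving amplitude. It follows that period doubling of the lowest axial branch is the only instability of the breathing mode at first order in its amplitude. We obtain the exact threshold and growth rate at this order. In an elongated trap the resonant rate is 0.9046 times the variational value. For the full Gross-Pitaevskii equation we prove a bound on the gain that includes all nonlinearities and holds for arbitrarily strong driving. For an axially uniform condensate we also find the growth rate at any interaction strength.
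\end{abstract}

\maketitle

\section{Introduction}

Wilczek's suggestion that matter can order in time~\cite{wilczek} cannot be realized in the ground state of a system with short-range interactions~\cite{oshikawa}. A periodically driven system, however, can respond with a multiple of the driving period~\cite{sacha,else}, and this was seen with trapped ions and with spins in diamond~\cite{zhang,choi}. Smits~\etal~\cite{Smits2018} found order in both space and time in a cigar-shaped condensate. There the radial breathing mode drives an axial standing wave, which is related to the Faraday waves of Ref.~\cite{engels}. The underlying parametric resonance had been predicted by Kagan and Maksimov~\cite{KM} for a cylinder, by averaging over the radial direction. Liao~\etal~\cite{Liao} treated the harmonically trapped cloud with a variational model and obtained the Hamiltonian, the threshold and the growth rate of the crystal. Later studies of the saturation and of the $\mathbb{Z}_2$ symmetry breaking added a fourth-order term to this Hamiltonian, but kept its quadratic part~\cite{Smits2020,Stehouwer}. Other analytical treatments likewise prescribe the radial profile of the excitation~\cite{nicolin,robertson,gondret}. Reviews are given in Refs.~\cite{kwon,vasic}.

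In this paper we solve the hydrodynamic problem of Ref.~\cite{Liao} without trial functions. For a condensate at rest the modes are known to be polynomials~\cite{stringari96,ohberg}, and Fliesser~\etal~\cite{fliesser} found a conserved quantity that reduces their calculation to finite tridiagonal matrices. Polynomials of bounded degree have also been used to study the stability of rotating condensates~\cite{sinha}. Our starting point is that the conservation law of Ref.~\cite{fliesser} survives an arbitrary scaling motion of the cloud. This reduces the driven problem exactly to finite systems. We use the reduction to classify all first-order resonances and to calculate the driving term in the Hamiltonian of the crystal.

Two further results do not rely on the Thomas-Fermi (TF) approximation. The first is an upper bound on the gain for the nonlinear Gross-Pitaevskii (GP) equation in the trap. The second is the growth rate of an axially uniform condensate throughout the crossover from the one-dimensional to the TF regime.

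We proceed as follows. In \scref{exp} we collect the experimental parameters and the variational predictions. In \scref{action} we write the action in the frame of the breathing cloud. In \scref{blocks} we prove the decoupling, and in \scref{modes} we construct the axial modes. The Hamiltonian is derived in \scref{ham} and the onset in \scref{onset}. Finally, \scref{bound} contains the bound on the gain and \scref{GP} the crossover.

\section{The experiments\label{sc:exp}}

The experiments use a cylindrically symmetric trap with $\lambda=\omega_z/\omega_\rho\ll1$. The trap frequencies $(\omega_\rho,\omega_z)$ are $2\pi\times(52.7,1.43)$~Hz in Refs.~\cite{Smits2018,Liao} and $2\pi\times(92.09,5.048)$~Hz in Ref.~\cite{Smits2020}. A few pulses of the radial confinement leave the radius of the cloud oscillating with relative amplitude $A_D$ and frequency $\omega_D\simeq2\omega_\rho$.

In Ref.~\cite{Liao} the density of the axial mode is taken to be independent of the radial position and proportional to a difference $P_{4j+2}-P_{4j}$ of Legendre polynomials. Couplings between different $j$ are neglected. For large $j$ the mode frequency and the undamped growth rate on resonance are then
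\begin{equation}
\Omega^{\rm var}_j\simeq\left(2j+\tfrac34\right)\omega_z,\qquad \gamma^{\rm var}=\frac{A_D\omega_D}{4}. \label{eq:var}
\end{equation}
The GP simulations reported there differ from these predictions in two ways. The frequencies deviate by about 5\% near $j=19$, which shifts the resonance by one unit from the predicted $j=18$. The growth rates are typically three times larger than $\gamma^{\rm var}$, which was tentatively attributed to the strong excitation. We return to both points below.

\section{Effective action\label{sc:action}}

We consider the GP equation with interaction strength $\TtwoB>0$ in the potential $\frac12m\sum_is_i(t)\omega_i^2r_i^2$, where $s_i=1$ outside the pulses. The TF chemical potential, central density and radii are related by $\mu=\TtwoB n_0=m\omega_i^2R_i^2/2$. The drive is described by scaling factors that obey~\cite{castin,kss}
\begin{equation}
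\ddot b_i+s_i(t)\,\omega_i^2b_i=\frac{\omega_i^2}{b_iB},\qquad B=b_xb_yb_z. \label{eq:b}
\end{equation}
Following these references we introduce $\trr_i=r_i/(b_iR_i)$ and write the wavefunction as
\begin{equation}
\Psi=\sqrt{\frac{n_0}{B}}\,\psi\,\exp\frac{i}{\hbar}\bigg(\sum_i\frac{m\dot b_ir_i^2}{2b_i}-\mu\int\frac{\dd t}{B}\bigg).
\end{equation}
Up to \scref{GP} all spatial derivatives and integrals refer to the scaled coordinates. The GP equation becomes, without approximation,
\begin{equation}
i\hbar\,\partial_t\psi=\frac{\mu}{B}\frac{\delta\cE}{\delta\psi^*},\qquad \cE=\sum_i\frac{B}{b_i^2}W_i+U, \label{eq:GP}
\end{equation}
with
\begin{align}
W_i&=\left(\frac{\hbar\omega_i}{2\mu}\right)^2\int|\partial_i\psi|^2, \label{eq:W}\\
U&=\int\left[\tfrac12(w-w_0)^2+(\trr^2-1)_+\,w\right]. \label{eq:U}
\end{align}
Here $w=|\psi|^2$, $w_0=(1-\trr^2)_+$ and $(x)_+=\max(x,0)$.

Substituting $\psi=\sqrt w\,e^{i\mu\theta/\hbar}$ gives the Lagrangian $L=-\int w\dot\theta-\cE/B$, in units of $\mu n_0R_xR_yR_z$. In the TF limit the quantum pressure is dropped, so that $W_i=(\omega_i^2/4)\int w(\partial_i\theta)^2$. The breathing condensate is then the stationary solution $w=w_0$, $\theta=0$. To second order in $\theta$ and $\nu=w-w_0$ we have
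\begin{equation}
L=-\ip{\nu}{\dot\theta}-\frac{\ip{\nu}{\nu}}{2B}-\sum_i\frac{\omega_i^2}{2b_i^2}\ip{\theta}{K_i\theta}. \label{eq:L2}
\end{equation}
The bracket is the integral of the product over the unit ball, and
\begin{equation}
K_i=-\tfrac12\,\partial_i(1-\trr^2)\,\partial_i .
\end{equation}
Equation~(\ref{eq:L2}) is the quadratic Lagrangian of Ref.~\cite{Liao} before the {\it Ansatz} is inserted. It yields $\nu=-B\dot\theta$ and
\begin{equation}
\partial_t(B\dot\theta)+\sum_i\frac{\omega_i^2}{b_i^2}K_i\theta=0. \label{eq:wave}
\end{equation}
As in the static case~\cite{fliesser}, the only boundary condition is regularity at the surface.

\section{No coupling between modes of different degree\label{sc:blocks}}

Let $\cV_N$ be the space of polynomials of degree at most $N$ that are orthogonal on the unit ball to all polynomials of degree less than $N$. These spaces are finite dimensional and mutually orthogonal, and together they are complete.

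Each $K_i$ is symmetric and non-negative, because $1-\trr^2$ is positive inside the ball and vanishes on its surface. Furthermore, $K_i$ does not raise the degree of a polynomial. For $f$ in $\cV_N$ and any $p$ of degree less than $N$ we therefore have
\begin{equation}
\ip{K_if}{p}=\ip{f}{K_ip}=0.
\end{equation}
Thus each of the three operators maps $\cV_N$ into itself. Since $\cV_N$ does not depend on time, {\it the components of the solution of \eqref{eq:wave} in different spaces $\cV_N$ evolve independently, whatever the functions $b_i(t)$ are.} This includes the pulses, breathing oscillations of large amplitude and oscillations of the length of the cloud.

The $\cV_N$ are the eigenspaces of the conserved operator of Ref.~\cite{fliesser}, which in scaled coordinates contains no trap frequencies. The consequence for the crystal is that the drive never creates a pair of quanta with different degrees, even when their frequencies add up to $\omega_D$. Such pairs would in general oscillate incommensurately with the drive.

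For later use we need the spectra of $K_\rho=K_x+K_y$ and $K_z$ on $\cV_N$. An element of $\cV_N$ is fixed by its homogeneous part of degree $N$, and on this leading part $K_i$ acts as $\frac12\partial_i\trr^2\partial_i$. Take the monomials $(\tx\pm i\ty)^l\trho^{2n}\tz^p$ with $l+2n+p=N$, where $l\ge0$ is the azimuthal number. In this basis both operators are triangular, and their diagonal elements give the eigenvalues
\begin{equation}
K_\rho:\ 2n(n+l+1)+l,\qquad K_z:\ \tfrac12p(p+1). \label{eq:spectra}
\end{equation}
The sum $K_\rho+K_z$ acts as $\frac12\trr^2\nabla^2+N$. On $\trr^N$ times a spherical harmonic of order $l'\le N$ it has the eigenvalue $N+\frac12[N(N+1)-l'(l'+1)]$. Hence $K_\rho+K_z\ge N$.

From now on we take $b_x=b_y=b_\rho$ and $0<\lambda<1$. The squared mode frequencies $\Omega^2/\omega_\rho^2$ of the cloud at rest are the eigenvalues of $K_\rho+\lambda^2K_z$. Since $K_\rho-l\ge0$, this operator is at least $l+\lambda^2(K_\rho+K_z-l)$, so that
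\begin{equation}
\Omega^2/\omega_\rho^2\ge l+\lambda^2(N-l). \label{eq:lower}
\end{equation}

\section{The axial modes\label{sc:modes}}

For $l=0$ we use the standard orthogonal polynomials on the ball~\cite{dunkl},
\begin{equation}
e_n\propto C^{(2n+3/2)}_{N-2n}(\tz)\,(1-\tz^2)^nP_n\!\left(\frac{2\trho^2}{1-\tz^2}-1\right), \label{eq:basis}
\end{equation}
with $0\le n\le\lfloor N/2\rfloor$ and $C^{(\alpha)}_k$ a Gegenbauer polynomial. The radial integral makes different $n$ orthogonal. It leaves the weight $(1-\tz^2)^{2n+1}$, for which different $N$ are orthogonal. The $e_n$ thus span the cylindrically symmetric part of $\cV_N$, and Legendre's equation gives $K_\rho e_n=2n(n+1)e_n$.

The leading part of $e_n$ is proportional to $\tz^NP_n(\xi)$, with $\xi=1+2\trho^2/\tz^2$. Applying $\frac12\partial_z(\trho^2+\tz^2)\partial_z$ and omitting the factor $\tz^N$, we find
\begin{equation}
4K_z=(N+1-\Lambda)(\xi+1)(N-\Lambda),
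\end{equation}
where $\Lambda=2(\xi-1)\partial_\xi$. With $M=N(N+3)$ and Legendre's equation this becomes
\begin{align}
4K_zP_n={}&[M-4n(n+1)]P_n-2(2N+1)(\xi^2-1)P_n'\nonumber\\
&+[N(N-1)+4n(n+1)]\,\xi P_n .
\end{align}
The recurrence relations for $\xi P_n$ and $(\xi^2-1)P_n'$ then give
\begin{align}
4K_zP_n={}&[M-4n(n+1)]P_n\nonumber\\
&+\frac{n+1}{2n+1}(N-2n)(N-2n-1)P_{n+1}\nonumber\\
&+\frac{n}{2n+1}(N+2n+1)(N+2n+2)P_{n-1}.
\end{align}
For normalized $e_n$ the matrix of $K_z$ is symmetric. Normalization changes neither the diagonal elements $d_n$ nor the products $t_n^2$ of opposite off-diagonal elements, so
\begin{align}
d_n&=\frac M4-n(n+1),\\
t_n^2&=\frac{(n+1)^2[M-2n(2n+3)][M-(2n+1)(2n+4)]}{16(2n+1)(2n+3)}.\nonumber
\end{align}
Note that $t_n$ vanishes at $n=\lfloor N/2\rfloor$. For $\theta=\sum_nc_n(t)e_n$ we arrive at
\begin{multline}
\frac{\dd}{\dd t}(B\dot c_n)+2n(n+1)\frac{\omega_\rho^2}{b_\rho^2}c_n\\
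+\frac{\omega_z^2}{b_z^2}\left(d_nc_n+t_nc_{n+1}+t_{n-1}c_{n-1}\right)=0, \label{eq:exact}
\end{multline}
with $t_{-1}=0$. This finite system replaces the variational equation of motion and is exact at any driving amplitude. As a check, for $N=2$ and $b_i=1$ its matrix has trace $4\omega_\rho^2+3\omega_z^2$ and determinant $10\omega_\rho^2\omega_z^2$, in agreement with Ref.~\cite{stringari96}.

Only $e_0$ survives the radial integration. The line density of an excitation of degree $N$ is therefore at all times proportional to
\begin{equation}
(1-\tz^2)C^{(3/2)}_N(\tz)\propto P_{N+2}(\tz)-P_N(\tz).
\end{equation}
For $N=4j$ this is the trial function of Ref.~\cite{Liao}. That function is thus exact, provided it is read as the line density and not as the density.

We now calculate the lowest frequency $\Omega_N$ of degree $N\ge2$. Define
\begin{equation}
u=\frac{\lambda^2M}{4},\qquad J_n=\lambda^2t_n,\qquad \frac{\Omega_N^2}{\omega_\rho^2}=u-\sigma .
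\end{equation}
We have $\sigma\ge0$, because $u$ is a diagonal element of $K_\rho+\lambda^2K_z$. Eliminating the components $v_n$ of the eigenvector from the last one downwards gives $v_n=-J_{n-1}v_{n-1}/S_n$ and the terminating continued fraction
\begin{equation}
\sigma=\frac{J_0^2}{S_1},\quad S_n=(2-\lambda^2)n(n+1)+\sigma-\frac{J_n^2}{S_{n+1}}. \label{eq:cf}
\end{equation}
Here $J_0^2=\frac13u(u-\lambda^2)$, $J_1^2=\frac4{15}(u-\frac52\lambda^2)(u-\frac92\lambda^2)$, and in general $J_n^2\le u^2/3$. For $u\le2$ and $n\ge1$, downward induction shows that
\begin{equation}
S_n\ge(2-\lambda^2)n(n+1)+\sigma-\tfrac14 . \label{eq:Sn}
\end{equation}
The $S_n$ are thus positive and increase with $\sigma$, so \eqref{eq:cf} has exactly one non-negative root. It also follows that $\sigma(\sigma+\frac74)\le\frac43$, and hence $\sigma<0.6$. Since $\Omega_N$ cannot decrease with $\lambda$ at fixed $N$, we conclude that
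\begin{equation}
\Omega_N^2>1.4\,\omega_\rho^2\quad\text{whenever}\quad u\ge2. \label{eq:u2}
\end{equation}

We also need the fraction of the kinetic energy of the mode that is carried by axial flow. For the normalized mode function $f_N$ it is
\begin{equation}
\eta_N=\frac{\omega_z^2\ip{f_N}{K_zf_N}}{\Omega_N^2}=1-\frac{\sum_n2n(n+1)v_n^2}{(u-\sigma)\sum_nv_n^2}. \label{eq:eta}
\end{equation}
Because $v_1\ne0$, we have $0\le\eta_N<1$. The Hellmann-Feynman theorem gives $\eta_N=\partial\ln\Omega_N/\partial\ln\omega_z$ at fixed $\omega_\rho$.

\section{The space-time crystal Hamiltonian\label{sc:ham}}

For a weakly excited breathing mode we have $b_\rho=1+A_D\cos\omega_Dt$ and $b_z=1+\beta A_D\cos\omega_Dt$, up to terms of order $A_D^2$. Linearizing \eqref{eq:b} gives
\begin{equation}
\omega_D^2=(4+\beta)\omega_\rho^2,\qquad \beta^2+(4-3\lambda^2)\beta-2\lambda^2=0.
\end{equation}
The quadratic is negative at $\beta=0$ and positive at $\beta=\lambda^2$, so the breathing mode has $0<\beta<\lambda^2$.

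We expand $\theta=\sum_a\kappa_af_a$ in real orthonormal modes with frequencies $\Omega_a$ and momenta $p_a$, and absorb the unit of $L$ in the amplitudes. The term of first order in $A_D$ in the Hamiltonian is
\begin{multline}
H_1=-\frac{A_D}{2}\cos\omega_Dt\,\bigg[(2+\beta)\sum_ap_a^2\\
+2\sum_{ab}\kappa_a\kappa_b\ip{f_a}{(\omega_\rho^2K_\rho+\beta\omega_z^2K_z)f_b}\bigg]. \label{eq:H1}
\end{multline}
It only couples modes with the same $N$ and $l$. Each such block is finite. Its non-resonant terms can therefore be removed by a periodic canonical transformation close to the identity, at the cost of terms of order $A_D^2$. Resonant terms with $\Omega_a-\Omega_b=\pm\omega_D$ conserve the number of quanta. Growth at first order thus requires
\begin{equation}
\Omega_a+\Omega_b=\omega_D \label{eq:sum}
\end{equation}
within one block.

We can list all solutions of \eqref{eq:sum}. The block $N=0$ describes the global phase and the atom number. The modes with $N=1$ are center-of-mass oscillations with frequencies below $\omega_D/2$. For $N\ge2$ and $l\ge1$, \eqref{eq:lower} gives $\Omega_a^2\ge(1+\lambda^2)\omega_\rho^2>\omega_D^2/4$. For $N\ge2$ and $l=0$ we number the modes upwards from $a=0$. Then \eqref{eq:spectra} gives $0\le\lambda^2K_z\le2u$, and by the min-max principle
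\begin{equation}
2a(a+1)\le\Omega_a^2/\omega_\rho^2\le2a(a+1)+2u . \label{eq:weyl}
\end{equation}
Together with \eqref{eq:lower} this shows that any pair containing a mode with $a\ge1$ has $\Omega_a+\Omega_b\ge(2+\sqrt2\lambda)\omega_\rho>\omega_D$. Hence {\it the only first-order instability of the breathing mode is the period-doubling resonance $2\Omega_N=\omega_D$ of the lowest cylindrically symmetric branch.}

At this resonance the mode does not exchange quanta with the rest of its block either, since that would require $\Omega_a=3\omega_D/2$, or $9<\Omega_a^2/\omega_\rho^2<45/4$. On resonance $\Omega_N^2<\frac54\omega_\rho^2$, so $u<2$ by \eqref{eq:u2}. Equation~(\ref{eq:weyl}) then leaves no value of $\Omega_a^2/\omega_\rho^2$ between 8 and 12.

For the resonant mode we set $\kappa=\sqrt{\hbar/2\Omega_N}(\ha_N+\ha_N^\dagger)$ and $p=-i\sqrt{\hbar\Omega_N/2}(\ha_N-\ha_N^\dagger)$. The coefficient of $\ha_N^2+\ha_N^{\dagger2}$ inside the square brackets of \eqref{eq:H1} is
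\begin{equation}
\frac{\hbar\Omega_N}{2}\left[-(2+\beta)+2(1-\eta_N+\beta\eta_N)\right]=-\hbar\Omega_N\zeta_N,
\end{equation}
where
\begin{equation}
\zeta_N=(1-\beta)\frac{\partial\ln\Omega_N}{\partial\ln\omega_z}+\frac\beta2 . \label{eq:zeta}
\end{equation}
Let the detuning $\delta_N=\omega_D/2-\Omega_N$ be of order $A_D\omega_D$. In the frame rotating at $\omega_D/2$ we obtain, up to terms of order $A_D^2$,
\begin{equation}
H_N=-\hbar\delta_N\ha_N^\dagger\ha_N+\zeta_N\frac{\hbar\omega_DA_D}{8}\left(\ha_N^2+\ha_N^{\dagger2}\right). \label{eq:H}
\end{equation}
References~\cite{Liao,Smits2020,Stehouwer} use this form with $\zeta_N=1$. The exact coefficient satisfies $0<\zeta_N<1$ and is fixed by the spectrum of the undriven cloud.

The $\mathbb{Z}_2$ symmetry $\ha_N\to-\ha_N$ represents the translation over one driving period $T_D=2\pi/\omega_D$. Since quanta are created in pairs, spatial parity does not restrict $N$. Every degree can become resonant, and not only $N=4j$, which agrees with the observation of odd modes in Ref.~\cite{Smits2020}.

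\section{Onset of the space-time crystal\label{sc:onset}}

As in Ref.~\cite{Liao} we describe damping by a rate $\alpha$, adding $\alpha B\dot c_n$ to \eqref{eq:exact}. For $\alpha$ of order $A_D\omega_D$, the substitution $c_n\to e^{-\alpha t/2}c_n$ removes this term up to order $A_D^2$. The amplitude then obeys
\begin{equation}
i\dot a_N=-\left(\delta_N+\frac{i\alpha}{2}\right)a_N+\frac{\zeta_NA_D\omega_D}{4}a_N^* .
\end{equation}
To leading order the growth rate and the threshold are
\begin{align}
\gamma_N&=\sqrt{(\zeta_NA_D\omega_D/4)^2-\delta_N^2}-\alpha/2, \label{eq:gamma}\\
A_D^{\rm Th}&=\frac{4\sqrt{\delta_N^2+\alpha^2/4}}{\zeta_N\,\omega_D}.
\end{align}

The period doubling survives the terms that we have dropped. Take $\alpha=0$ and a fixed ratio $|\delta_N|/(A_D\omega_D)<\zeta_N/4$. The two Floquet multipliers $-e^{\pm\gamma_NT_D}$ lie at a distance of order $A_D$ from the unit circle, whereas the rest of the block evolves unitarily at this order. Corrections of order $A_D^2$ therefore leave both multipliers simple and isolated. Since \eqref{eq:exact} is real, they remain real and negative. For small $A_D$ the growing solution thus changes sign exactly after each period.

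\begin{table}[t]
\caption{Axial modes near resonance for $\lambda=1.43/52.7$. Frequencies are in units of $\omega_\rho$, in which $\omega_D/2=1.0000$. The variational frequency is \eqref{eq:var} with $j=N/4$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N$&$u$&$\sigma$&$\Omega_N$&$\Omega^{\rm var}$&$\eta_N$\\ \hline
72&0.99400&0.08110&0.9555&0.9972&0.9137\\
75&1.07683&0.09495&0.9909&1.0379&0.9065\\
76&1.10518&0.09993&1.0026&1.0515&0.9041\\
77&1.13389&0.10509&1.0143&1.0650&0.9016
\end{tabular}
\end{ruledtabular}
\end{table}

For an elongated trap the continued fraction can be evaluated by hand. For the cases below \eqref{eq:Sn} gives $J_2^2/S_3<0.02$, and omitting this term changes $\sigma$ by less than $2\times10^{-6}$. In the limit $\lambda\to0$ the resonance has $\sigma=u-1$, and \eqref{eq:cf} becomes
\begin{equation}
(u-1)\left[u+3-\frac{4u^2}{15(u+11)}\right]=\frac{u^2}{3}.
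\end{equation}
The root is $u=1.0988$, with $v_1^2/v_0^2=0.02427$ and $v_2^2/v_0^2=5.35\times10^{-5}$. Using \eqref{eq:eta} we find for the resonant degree and the undamped growth rate
\begin{equation}
N+\frac32\simeq\frac{2.097}{\lambda},\qquad \gamma=0.9046\,\frac{A_D\omega_D}{4}. \label{eq:limit}
\end{equation}
The variational values of these two constants are 2 and 1. The {\it Ansatz} therefore does not become exact in a very long trap, because the resonant wavelength remains comparable to the radius. In this limit \eqref{eq:cf} is the known dispersion of sound in a cylinder~\cite{zaremba,stringari98}, with $u=k^2R_\rho^2/4$, and $\zeta_N$ is the ratio of the group velocity to the phase velocity.

Table~\ref{tab} gives the results for the trap of Ref.~\cite{Liao}. The mode closest to resonance is $N=76$, that is $j=19$ instead of $j=18$, and its frequency lies 4.6\% below the variational one. Both shifts have the size of the deviations reported there, and no parameter has been adjusted. This supports the suggestion in Ref.~\cite{Liao} that the deviations are due to the radial dependence of the mode.

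For the trap of Ref.~\cite{Smits2020} we find 90.4~Hz for $N=36$ and 92.6~Hz for $N=37$, on either side of the measured crystal frequency of 91.6~Hz. The variational formula selects $N=35$, whereas the experimental fits give 40 or 41. In this case the exact linear TF theory removes only part of the difference.

\section{Strong driving and back action\label{sc:bound}}

We now return to the GP equation (\ref{eq:GP}), with the quantum pressure and all nonlinear terms. The $b_i$ still solve \eqref{eq:b}, so any depletion of the breathing mode is contained in $\psi$. Because \eqref{eq:GP} is generated by $\cE$, only the explicit time dependence contributes to its derivative:
\begin{equation}
\frac{\dd\cE}{\dd t}=\sum_i\frac{B}{b_i^2}W_i\,\frac{\dd}{\dd t}\ln\frac{B}{b_i^2}.
\end{equation}
This identity is of the same type as the pseudoconformal law for the nonlinear Schr\"odinger equation~\cite{ginibre}. All terms of $\cE$ are non-negative by Eqs.~(\ref{eq:W}) and (\ref{eq:U}). Since $B/b_\rho^2=b_z$ and $B/b_z^2=b_\rho^2/b_z$, every solution of finite energy obeys
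\begin{equation}
\frac{\dd\cE}{\dd t}\le\left[2\bigg(\frac{\dot b_\rho}{b_\rho}\bigg)_{\!+}+\bigg|\frac{\dot b_z}{b_z}\bigg|\right]\cE . \label{eq:gronwall}
\end{equation}

Let the motion be periodic, with one maximum and one minimum of each $b_i$ per period. We define $A_D=(b_\rho^{\max}-b_\rho^{\min})/(b_\rho^{\max}+b_\rho^{\min})$, and $A_z$ in the same way from $b_z$. Integrating \eqref{eq:gronwall} over a period gives
\begin{align}
\cE(t+T_D)&\le e^{2\gamma_{\max}T_D}\,\cE(t),\\
\gamma_{\max}&=\frac{\omega_D}{\pi}\left({\rm artanh}\,A_D+{\rm artanh}\,A_z\right). \label{eq:gmax}
\end{align}
Equation~(\ref{eq:U}) implies $\int(w-w_0)^2\le2\cE$. After $q$ periods any density pattern therefore satisfies
\begin{equation}
\int(w-w_0)^2\le2\,\cE(0)\,e^{2\gamma_{\max}qT_D}.
\end{equation}
The same steps apply to the quadratic part of $\cE$ in the TF limit, which is positive definite on every $\cV_N$ with $N\ge1$. Thus $\gamma_{\max}$ also bounds every Floquet growth rate of \eqref{eq:wave}, for resonances of any order.

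When the axial motion is negligible, the ratio $\gamma_{\max}/\gamma^{\rm var}$ equals $4\,{\rm artanh}(A_D)/(\pi A_D)$. It is below 1.4 for $A_D\le1/2$ and reaches 3 only for $A_D>0.98$. At the amplitudes of interest, neither strong driving nor the nonlinearity of the undamped GP equation can make $\sqrt{\cE}$ grow at $3\gamma^{\rm var}$ over a period. A component that carries only a small part of $\cE$, such as a harmonic, can grow faster for a limited time. The bound thus constrains the explanation of the factor of three in Ref.~\cite{Liao}, but it does not identify its origin.

\section{Beyond the Thomas-Fermi limit\label{sc:GP}}

For $\omega_z=0$ the radial scaling is an exact solution of the GP equation~\cite{kss}, and $\omega_D=2\omega_\rho$. We use the coordinate $\rho/b_\rho$ and the time $\tau$ defined by $\dd\tau=\dd t/b_\rho^2$. In these variables the condensate has its static density $n$ and chemical potential $\mu$, and only the axial kinetic energy depends on time~\cite{KM,tozzo}. A fluctuation $(X+iY)\cos kz$ obeys
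\begin{align}
\hbar\,\partial_\tau X&=(h_-+b_\rho^2\epsilon_k)Y,\nonumber\\
\hbar\,\partial_\tau Y&=-(h_++b_\rho^2\epsilon_k)X, \label{eq:bog}
\end{align}
with $\epsilon_k=\hbar^2k^2/2m$, $h_+=h_-+2\TtwoB n$ and
\begin{equation}
h_-=-\frac{\hbar^2\nabla_\rho^2}{2m}+\frac12m\omega_\rho^2\rho^2+\TtwoB n-\mu .
\end{equation}
The operator $h_-$ is non-negative and $h_-\sqrt n=0$. In contrast to Ref.~\cite{KM} we do not average over the radial direction.

The lowest mode of the undriven system satisfies
\begin{equation}
\hbar\Omega F=(h_-+\epsilon_k)G,\qquad \hbar\Omega G=(h_++\epsilon_k)F, \label{eq:FG}
\end{equation}
with $\int FG=1$, where integrals now run over the radial plane. Its frequency follows from
\begin{equation}
(\hbar\Omega)^2=\min_G\frac{\int G(h_-+\epsilon_k)G}{\int G(h_++\epsilon_k)^{-1}G}.
\end{equation}
This is at least $\epsilon_k^2$, and the choice $G=\sqrt n$ shows that it vanishes for $k\to0$. By continuity there is always a wave number with $\Omega=\omega_\rho$.

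The function $G$ belongs to the largest eigenvalue of $(h_-+\epsilon_k)^{-1}(h_++\epsilon_k)^{-1}$. Both resolvents are compact and have strictly positive kernels. By Jentzsch's theorem~\cite{schaefer}, the largest eigenvalue of a compact operator with a strictly positive kernel is simple and has a strictly positive eigenfunction. Hence $G>0$, and also $F=\hbar\Omega(h_++\epsilon_k)^{-1}G>0$.

We insert $b_\rho^2=1+2A_D\cos\omega_D\tau+O(A_D^2)$ and assume that no higher radial branch lies at exactly $3\omega_\rho$ for this $k$. The coupling to other branches is then non-resonant. For $X=QF$ and $Y=PG$, the Hamiltonian of \eqref{eq:bog} is
\begin{multline}
H=\frac{\hbar\Omega}{2}(Q^2+P^2)\\
+A_D\epsilon_k\cos\omega_D\tau\left(Q^2\!\int\! F^2+P^2\!\int\! G^2\right),
\end{multline}
with $\hbar P$ the momentum conjugate to $Q$. Its resonant part has the form of \eqref{eq:H}, up to the phase of $\ha$, with $\zeta=\epsilon_k\int(G^2-F^2)/\hbar\Omega$. We multiply the two equations in (\ref{eq:FG}) by $F$ and $G$, respectively, integrate and subtract. This gives $\hbar\Omega\int(G^2-F^2)=2\TtwoB\int nFG$. The resonant growth rate at first order in $A_D$ is therefore
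\begin{equation}
\gamma=\zeta\,\frac{A_D\omega_D}{4},\qquad \zeta=\frac{2\epsilon_k\TtwoB}{(\hbar\Omega)^2}\int nFG . \label{eq:cross}
\end{equation}
Since $F$ and $G$ are positive, $\zeta>0$. Since $\hbar\Omega=\int G(h_-+\epsilon_k)G\ge\epsilon_k\int G^2$, we also have $\zeta<1$. The resonant coupling thus never vanishes for repulsive interactions, and the rate is always below $\gamma^{\rm var}$.

If $F$ and $G$ are both taken proportional to $\sqrt n$, \eqref{eq:cross} reduces to $\zeta=(1+\epsilon_k/2\mu_1)^{-1}$ with $\mu_1=\TtwoB\int n^2/\int n$. This is the one-dimensional result~\cite{busch} with which the measurements of Ref.~\cite{gondret} were compared. Equation~(\ref{eq:cross}) extends it to the crossover regime in which that experiment operates.

\section{Conclusion and outlook}

We have shown that the linearized hydrodynamics of a breathing condensate separates exactly into finite systems, given for the axial modes by \eqref{eq:exact}. The resulting selection rule leaves period doubling as the only first-order instability. The driving term of the crystal is fixed by the static spectrum through \eqref{eq:zeta}, and in an elongated trap it is about 10\% weaker than assumed so far. For the GP equation we have bounded the gain at any amplitude and found the growth rate of a cylinder at any interaction strength.

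We have not calculated the fourth-order coefficient that saturates the crystal~\cite{Smits2020,Stehouwer}, nor the frequency shift caused by the quantum pressure near the tips of the cloud. The exact modes provide a starting point for both. The selection rule itself can be tested by expanding measured line densities in the functions $P_{N+2}-P_N$, since any transfer between different $N$ must come from effects outside linear TF hydrodynamics in a harmonic trap.

\end{document}
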